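\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Exact connections between synchrony and the two-cluster chimera state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two coupled clusters of phase oscillators can break their symmetry and form a chimera state. When the natural frequencies are dispersed, this state can branch off Kuramoto's partially synchronized state, but it has been known only numerically or perturbatively. Here we find every stationary chimera of the reduced model in closed form and determine its stability exactly. We prove that the stable chimeras form exactly two connected families, one born from Kuramoto's state and one from the antiphase state, and that they occur precisely when the phase lag exceeds $\pi/4$. For coupling disparity up to the sharp value $2-\sqrt3$, a pitchfork surface and a saddle-node surface give their complete stability diagram.
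\end{abstract}

\maketitle

In a chimera state \cite{KB,AS}, equivalent groups of oscillators settle into different degrees of synchrony. Its simplest setting is a pair of clusters, which Abrams \textit{et al.}~\cite{AMSW} solved for identical oscillators. Laing \cite{Laing09} added frequency dispersion and found numerically that the chimera then meets the symmetric state. Kotwal, Jiang, and Abrams \cite{KJA} used this pitchfork to link the chimera to the Kuramoto model \cite{Kuramoto}. They followed one path by numerical continuation and derived the pitchfork and saddle-node surfaces to leading order in three small parameters.

Away from that limit the model has oscillations, chaos, and both in-phase and antiphase chimeras (see, e.g., \cite{Laing12,Guo,Floriach}). Floriach \textit{et al.}~\cite{Floriach} obtained the bifurcations of the symmetric states exactly, but computed the chimeras and their bifurcations by continuation. In this Letter we solve for the chimeras themselves, with no small parameter. We then use the solution to classify all the stable ones and to decide which of them come from Kuramoto's state.

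\textbf{Mathematical background.}
The phases in clusters $\sigma=1,2$ obey
\begin{equation}
\dot\theta_i^\sigma=\omega_i^\sigma-\sum_{\sigma'=1}^2\frac{K_{\sigma\sigma'}}{N}\sum_{j=1}^N\sin(\theta_i^\sigma-\theta_j^{\sigma'}+\alpha),
\end{equation}
with $K_{11}=K_{22}=\mu=(1+A)/2$, $K_{12}=K_{21}=\nu=(1-A)/2$, and $\alpha=\pi/2-\beta$. The frequencies are Lorentzian with half-width $D$. We take $0<\beta<\pi/2$, $0<A<1$, and $D\ge0$. The Kuramoto model is the boundary case $A=0$, $\beta=\pi/2$. Throughout, $\kappa=\nu/\mu$ and
\begin{gather*}
s=\sin\beta,\quad c=\cos\beta,\quad t=\tan\beta,\\
a=\cos2\beta,\quad b=\sin2\beta .
\end{gather*}

As $N\to\infty$, the Ott--Antonsen ansatz \cite{OA} closes the equations for the cluster order parameters $z_\sigma$ \cite{Laing09,KJA}. Let $r_\sigma=|z_\sigma|$, $u_\sigma=r_\sigma^2$, and $\phi=\arg(z_2/z_1)$. With time in units of $1/\mu$,
\begin{subequations}\label{ode}
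\begin{align}
\dot r_\sigma/r_\sigma&=-D/\mu+\tfrac12(1-u_\sigma)\,\mathrm{Im}\,w_\sigma,\label{odea}\\
\dot\phi&=\tfrac12(1+u_1)\,\mathrm{Re}\,w_1-\tfrac12(1+u_2)\,\mathrm{Re}\,w_2,\label{odeb}
\end{align}
\end{subequations}
where $w_1=e^{i\beta}(1+\kappa z_2/z_1)$ and $w_2=e^{i\beta}(1+\kappa z_1/z_2)$. Following \cite{KJA}, a \emph{chimera} is an equilibrium of \eqref{ode} with $0<r_\sigma\le1$ and $r_1\ne r_2$. Chimeras come in pairs related by exchanging the clusters. \emph{Stable} means that all three eigenvalues have negative real part.

The symmetric equilibria are known \cite{KJA,Floriach}. The in-phase state, which continues Kuramoto's, has $\phi=0$ and $u_\sigma=u=1-2D/s$. Its symmetric perturbations decay, and those in $(\ln(r_2/r_1),\phi)$ evolve under
\begin{equation}\label{sym}
\begin{pmatrix}-s(\kappa+u)&-\kappa c(1-u)\\ c(\kappa-u)&-\kappa s(1+u)\end{pmatrix}.
\end{equation}
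The trace is negative and the determinant has the sign of $\mu u^2-au+\nu$. The state is therefore unstable inside the ``balloon'' $\beta<\pi/4$, $A>b$, $D_-<D<D_+$, where
\begin{equation}\label{balloon}
D_\pm=\frac{s\,\big(A+2s^2\pm\sqrt{A^2-b^2}\big)}{2(1+A)},
\end{equation}
and stable outside its closure. The antiphase state has $\phi=\pi$ and $u=1-2D/(As)$, and its matrix is \eqref{sym} with $\kappa\to-\kappa$.

\textbf{Solving for the chimera.}
We parametrize the equilibria and solve for a parameter, as Ref.~\cite{AMSW} did at $D=0$. (Closed-form asymmetric states are also known for two Stuart--Landau oscillators \cite{Rohm}.) Write
\[
p=u_1u_2,\quad n=1-p,\quad S=u_1+u_2,\quad\delta=u_1-u_2 .
\]

At a chimera, \eqref{odeb} gives a real $h$ with $\mathrm{Re}\,w_1=h(1+u_2)$ and $\mathrm{Re}\,w_2=h(1+u_1)$. Since the $u_\sigma$ are not both 1, \eqref{odea} likewise gives a real $g$ with $\mathrm{Im}\,w_1=g(1-u_2)$, $\mathrm{Im}\,w_2=g(1-u_1)$, and
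\begin{equation}\label{Dg}
2D/\mu=g(1-u_1)(1-u_2).
\end{equation}
With $G=h+ig$, this says $w_1=G+u_2\bar G$ and $w_2=G+u_1\bar G$. Multiplying by $u_1e^{-i\beta}$ and $u_2e^{-i\beta}$, respectively, we get
\begin{equation}\label{pair}
\kappa\sqrt p\,e^{\pm i\phi}=u_{1,2}\,(e^{-i\beta}G-1)+p\,e^{-i\beta}\bar G .
\end{equation}
The two left sides have the same real part, while $u_1\neq u_2$. Hence $G=e^{i\beta}(1+i\tau)$ for some real $\tau$, that is,
\[
h=c-s\tau,\qquad g=s+c\tau .
\]
Define $Z=1+\tau^2$, $L=a+b/\tau$, and $R=a-b\tau$. We will use the identities
\begin{gather}
cg-sh=\tau,\quad cg+sh=\tau L,\quad ch+sg=1,\nonumber\\
ch-sg=R,\quad h^2-g^2=R-\tau^2L,\label{ids}\\
g^2+h^2=R^2+\tau^2L^2=Z.\nonumber
\end{gather}

Adding the imaginary parts of \eqref{pair} gives $\tau S=2p(b+a\tau)$, so $\tau\ne0$ and $S=2pL$. Thus $L$ is the mean of $1/u_1$ and $1/u_2$, and exceeds 1. Since $L-1=2sh/\tau$, we have $0<\tau<\cot\beta$ and $g,h>0$. What remains of \eqref{pair} is
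\begin{equation}\label{phi}
\kappa\sqrt p\,e^{i\phi}=pR+i\tau\delta/2 .
\end{equation}
Taking the modulus, with $\delta^2=4p(pL^2-1)$, yields
\begin{equation}\label{sol}
p=\frac{\kappa^2+\tau^2}{1+\tau^2},\qquad r_{1,2}^2=pL\pm\sqrt{p(pL^2-1)} .
\end{equation}
Equation \eqref{Dg} now reads $D=D(\tau)$, where
\begin{equation}\label{Dtau}
D(\tau)=\frac{\mu g\,[(1-\kappa^2)\tau-4sh(\kappa^2+\tau^2)]}{2\tau(1+\tau^2)} .
\end{equation}

These steps reverse. If $pL^2>1$, the $u_\sigma$ in \eqref{sol} are positive and distinct. If also $D(\tau)\ge0$, neither exceeds 1, because $p<1$. To simplify the first condition, put
\[
\xi=\arg G=\beta+\arctan\tau\in(\beta,\pi/2).
\]
Then $Z(pL^2-1)=\kappa^2L^2-R^2$ and $R/L=(\sin2\xi-b)/(\sin2\xi+b)$, so $pL^2>1$ means
\begin{equation}\label{window}
Ab<\sin2\xi<b/A .
\end{equation}
Finally, $D(\tau)=D$ is a quartic with leading and constant coefficients of opposite sign, so one of its roots is negative. We have proved the following.

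\emph{Result 1. The chimera pairs correspond one-to-one to the roots $\tau\in(0,\cot\beta)$ of $D(\tau)=D$ that satisfy \eqref{window}. They are given by \eqref{phi} and \eqref{sol}, and there are at most three pairs.}

By \eqref{phi}, $\cos\phi$ has the sign of $\sin2\xi-b$. A branch thus ends on the antiphase state when $\sin2\xi=Ab$, and on the in-phase state when $\sin2\xi=b/A$. At an end, $u=1/L$ increases with $\tau$. The in-phase end with $\xi<\pi/4$ is therefore the top $D_+$ of the balloon, and the other is its underside $D_-$.

\textbf{A plane that holds every chimera.}
We linearize in $(\ln r_1r_2,\ \ln(r_2/r_1),\ \phi)$. If $\zeta=\ln(z_2/z_1)$, then $dw_{1,2}=\pm(w_{1,2}-e^{i\beta})\,d\zeta$. At a chimera, twice the Jacobian $J$ is therefore
\[
\begin{pmatrix}
-g(S-2p)&(s+g)\delta&(c-2h)\delta\\
g\delta&-c\tau(2-S)&c(2-S)-2hn\\
h\delta&-s\tau(2+S)&s(2+S)-2gn
\end{pmatrix}.
\]
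By \eqref{ids}, its lower right $2\times2$ minor is $-\tau^2n\delta^2/p$. The other two principal minors sum to
\[
4n(\tau^2-g^2p)+\delta^2(\tau^2/p-1-2g^2+2h^2).
\]
Expansion along the first row gives
\begin{multline*}
\frac{\det 2J}{2\delta^2}=g\tau^2n(L-1)+\tau(c-2h)(R-pL)\\
-(s+g)[p(L-R)-n\tau^2L].
\end{multline*}
This is affine in $p$. Evaluating it at $p=0$ and $p=1$ shows that it equals $-E$, where
\[
E=n\tau(h-g\tau-8sgh)+4s^2cZ^2p/\tau .
\]
The characteristic polynomial $\lambda^3+\gamma_2\lambda^2+\gamma_1\lambda+\gamma_0$ thus has
\begin{gather}
\gamma_2=2(gn-s),\qquad \gamma_0=\delta^2E/4,\nonumber\\
\gamma_1=n(\tau^2-g^2p)+\delta^2(3h^2-g^2-2)/4.\label{coef}
\end{gather}
Differentiating $2D/\mu=g(1+p-2pL)$, with $dp/d\tau=2\tau n/Z$, also shows that $E=2\tau ZD'(\tau)/\mu$.

These expressions become simple in the coordinates
\begin{equation}\label{chart}
x+iy=\rho e^{2i\xi}=qG^2,\qquad q=\frac{bp}{n\tau^2}.
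\end{equation}
Rotating $G^2$ by $-\beta$ and by $-2\beta$ gives
\begin{align*}
cx+sy&=q(h-g\tau),& cy-sx&=q(g+h\tau),\\
ax+by&=q(1-\tau^2),& ay-bx&=2q\tau .
\end{align*}
From these and \eqref{ids}, $\delta^2=4pn(y-1)$ and
\[
(1-u_1)(1-u_2)/n=1-2qh\tau/c=1-y+t(x+\rho).
\]
Fix $\beta$ and let $A$ and $D$ vary. The chimera pairs then correspond one-to-one to the points of the region
\begin{equation}\label{region}
2\beta<2\xi<\pi,\qquad 0<y-1\le t(x+\rho).
\end{equation}
Indeed, $\xi$ determines $\tau$, and $\rho$ determines $p\in(0,1)$. Then $\kappa^2=pZ-\tau^2$ lies in $(0,1)$ because $pL^2>1$, and \eqref{Dtau} gives $D\ge0$.

Let $k=(2-a)/b=(1+3t^2)/(2t)$, and define
\begin{align*}
T&=2c^2-(ay-bx)/2,\\
W&=1-(y-tx)/2=(\tau^2-g^2p)/(n\tau^2),\\
Q&=W+(y-1)(kx-y),\\
C&=x^2+y^2+x/(2t)-3y/2 .
\end{align*}
Substitution in \eqref{coef} gives
\begin{gather}
\gamma_2=n\tau T/c,\qquad\gamma_1=(n\tau)^2Q,\nonumber\\
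\gamma_0=(n\tau)^3(y-1)C/c,\qquad D'(\tau)=\mu snC/\rho .\label{coef2}
\end{gather}
The Routh--Hurwitz conditions $\gamma_2>0$ and $\gamma_1\gamma_2>\gamma_0>0$ now settle stability.

\emph{Result 2. A chimera is stable if and only if}
\begin{equation}\label{RH}
T>0,\qquad C>0,\qquad TQ>(y-1)C .
\end{equation}
\emph{Pitchforks lie on the line $y=1$, saddle-nodes on the circle $C=0$, and Hopf bifurcations on the cubic $TQ=(y-1)C$ with $Q>0$. Double zero eigenvalues occur where $C=Q=0$.}

In particular, the saddle-node surface is parametrized exactly by $(\beta,\xi)$ through
\begin{equation}\label{SN}
\rho=\tfrac32\sin2\xi-\frac{\cos2\xi}{2t},\qquad p=\frac{\rho\tau^2}{bZ+\rho\tau^2},
\end{equation}
together with $\kappa^2=pZ-\tau^2$ and \eqref{Dtau}.

Earlier work provides two checks. For $\beta,A=O(\varepsilon)$ and fixed $\tau$, Eq.~\eqref{Dtau} becomes $D=A\tau/Z-\beta+O(\varepsilon^2)$. When $D=O(\varepsilon^2)$, its fold is to leading order the plane $A=2\beta$ of Ref.~\cite{KJA}. For $\alpha=1.2$ and $\mu=0.9$, evaluating the Hopf condition by hand gives $\tau\approx0.0855$ and $1/D\approx7.37$, the value found by continuation in Ref.~\cite{Floriach}.

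\textbf{Understanding the stable region.}
What shape does \eqref{RH} cut out? We first move outward along a ray of fixed $\xi$. Then $T$, $W$, and $1-y+t(x+\rho)$ are decreasing affine functions of $\rho$, while $y$ and $C/\rho$ are increasing ones. Where $T>0$ and $y>1$, the last inequality in \eqref{RH} says $M>0$, with
\begin{equation}\label{M}
M=\frac{W}{\rho(y-1)}+\frac{kx-y}{\rho}-\frac{C}{\rho T}.
\end{equation}
The middle term is constant along the ray.

The condition $W\ge0$ means $p\le\tau^2/g^2$, and $T>0$ means $p<c\tau/g$. Since $\tau<cg$, the first implies the second.

We claim that every stable chimera has $W>0$. Comparing coefficients verifies the identity
\begin{multline}\label{key}
C-T(kx-y)=\tfrac34\rho^2\\
+W\left[\left(\tfrac1{2t}-2c^2k\right)x+\left(2c^2-\tfrac32\right)y\right].
\end{multline}
On a ray containing a stable point, $C/(\rho T)$ is a fractional linear function of $\rho$ that tends to $+\infty$ as $T\downarrow0$. It is therefore increasing wherever $T>0$. By \eqref{key}, the last two terms of $M$ have a negative sum at $W=0$, and hence also beyond it. So $W\le0$ forces $M<0$, which proves the claim.

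Let $\rho_0$ be the least radius at which $y\ge1$ and $C\ge0$. For $\rho>\rho_0$ and $W>0$, Eq.~\eqref{M} gives $dM/d\rho<0$. Thus \emph{the stable points on a ray form a single interval that starts at $\rho_0$}. If nonempty, it ends at $D=0$ or at a Hopf point, where a pair of eigenvalues crosses the imaginary axis transversally.

The points $\rho=\rho_0$, for all $0<2\xi<\pi$, trace a curve $\Gamma$. Call a point of $\Gamma$ \emph{active} if
\begin{equation}\label{active}
W>0,\qquad Q>0,\qquad y-1<t(x+\rho).
\end{equation}
A ray with $\xi>\beta$ carries stable chimeras exactly when its point on $\Gamma$ is active. Sufficiency follows from \eqref{RH}, because $(y-1)C=0$ on $\Gamma$. For necessity, the first and third conditions follow from monotonicity. The second holds because $Q=W$ if $y=1$, and $Q$ has the sign of $M$ otherwise.

It remains to locate the active points. The circle $C=0$ has center $(-1/(4t),3/4)$ and passes through $(0,0)$ and $(0,3/2)$. It meets $y=1$ at
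\[
x_\pm=\big(-1\pm\sqrt{1+8t^2}\big)/(4t).
\]
So $\Gamma$ consists of the half-lines $x\ge x_+$ and $x\le x_-$ of $y=1$, joined by the arc above them. We split $\Gamma$ at the top of the arc. The right part of the arc is a decreasing graph $x=X_+(y)$, and the left part is a convex graph $x=X_-(y)$.

For $y>1$, the last two conditions in \eqref{active} read $x>x_Q(y)$ and $x>x_D(y)$, where
\[
x_Q=\frac{2y^2-y-2}{t+2k(y-1)},\qquad x_D=\frac{y-1}{2t}-\frac{ty^2}{2(y-1)} .
\]
The pole of $x_Q$ lies in $(2/3,1)$, where its numerator is negative. Partial fractions then show that $x_Q$ is increasing and concave for $y\ge1$. Also $x_Q(1)=-1/t$, and $x_Q>0$ for $y\ge4/3$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{slope}
x_D'\ge\sqrt{(y-1)^{-2}-1}\qquad(1<y<2).
\end{equation}

\emph{The right side.} Points with $x\le0$ have $y\ge3/2$ and $Q<0$. Points with $x>0$ have $y<3/2$ and $W>0$. The half-line is entirely active, and on the arc $X_+$ decreases while $x_Q$ and $x_D$ increase. The active points thus fill an interval $0<\xi<\xi_1(\beta)$, with $\xi_1\le\pi/4$.

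This interval contains rays with $\xi>\beta$ exactly when $\beta<\pi/4$ and the point with $\xi=\beta$ is active. On that ray $y=t(x+\rho)$, so only $Q>0$ is in question, and $C\ge0$ means $y\ge(1+a)(3-4a)/2$. If $4a^2+a\ge1$, the point lies on the half-line and is active. Otherwise $a<1/2$, and substitution gives
\begin{equation}\label{P}
2(1-a)Q=16a^4-16a^3-5a^2+8a-1 .
\end{equation}
This quartic is concave on $[0,1/2]$, with end values $-1$ and $3/4$. It has one root $a_*\approx0.1427$ there and is positive above it. The right side therefore carries stable chimeras exactly when
\begin{equation}\label{betastar}
\beta<\beta_*=\tfrac12\arccos a_*\approx0.7138 .
\end{equation}
They have $\beta<\xi<\pi/4$, so $\cos\phi>0$.

\emph{The left side.} Here $x<0$, so $Q>0$ implies both $W>0$ and $y<4/3$. The half-line is active where $x>-1/t$, and $x_->-1/t$ holds exactly when $t<1$. On the arc, $X_--x_Q$ is convex, equals $x_-+1/t$ at $y=1$, and is negative at the top. If $t\ge1$, there are consequently no active points.

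If $t<1$, then $Q>0$ on an initial segment of the arc. There $X_-'\le7/\sqrt{32}$, because the radius exceeds $3/4$ and $y<4/3$. Since \eqref{slope} gives $x_D'\ge\sqrt8$, the condition $X_->x_D$ also selects an initial segment. The active points again fill one angular interval, now with upper end $2\xi=\pi-\beta$.

This interval omits $2\xi=\pi-2\beta$. That ray meets $\Gamma$ at $y=(1+a)(3-2a)/2>1$, where
\[
2Q=2-(3+4a-4a^2)(1+a-a^2)<0 .
\]
All stable chimeras on the left thus have $2\xi>\pi-2\beta$, so $\cos\phi<0$. Put $\eta=\pi/2-\xi<\beta$. The condition $W>0$ gives
\[
\kappa<\frac{\tau h}{g}=\frac{\tan\eta}{\tan(\eta+\beta)}<\frac12,
\]
so these chimeras require $A>1/3$.

\textbf{Two types of connection.}
Now let $\beta$ vary too. On each side, the active pairs $(\beta,\xi)$ with $\xi>\beta$ form an open set with interval fibers over an interval of $\beta$. Such a set is path connected. Any path in it lifts to a path of stable chimeras with $\rho$ slightly above $\rho_0$, and any stable chimera can be moved inward to such a radius. Each side is therefore one connected family, and the sign of $\cos\phi$ separates the two.

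Each family borders part of a half-line of $\Gamma$. Fix $\beta$ and $A$ at such a border point with $C>0$. By \eqref{window}, $\delta^2$ has a simple zero there and is positive for smaller $\tau$. By \eqref{coef2}, $D'(\tau)>0$. The stable pair thus opens with a square-root law as $D$ decreases. For slightly larger $D$ the symmetric state is stable, since the determinant of its matrix \eqref{sym} turns positive while $\gamma_1,\gamma_2>0$. This is a supercritical pitchfork, of the in-phase state on the right and of the antiphase state on the left.

From just above the balloon, lower $A$ to 0 and then raise $\beta$ to $\pi/2$. The in-phase state stays stable throughout, because $\mu u^2-au+\nu$ grows as $A$ falls and is positive at $A=0$. This completes a path to the Kuramoto model.

We can also bound the dispersion. For $D>0$, Eq.~\eqref{odea} gives
\[
2D\sum_\sigma\frac{u_\sigma}{1-u_\sigma}=s(\mu S+2\nu\sqrt p\cos\phi)\le sS,
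\]
so $D<s/2$. On the right side this bound is approached as $\xi\downarrow\beta$ near $\Gamma$, where $\tau$, $\kappa$, and both $u_\sigma$ tend to zero.

\emph{Result 3. Up to exchange of the clusters, the stable chimeras over all $(\beta,A,D)$ form exactly two connected families.}

\emph{(i) The in-phase family has $\cos\phi>0$. It occurs exactly for $\beta<\beta_*$, and the supremum of $D$ on it is $\frac12\sin\beta_*\approx0.327$. Every member is joined to Kuramoto's partially synchronized state by a path of equilibria that are stable except at one supercritical pitchfork.}

\emph{(ii) The antiphase family has $\cos\phi<0$. It occurs exactly for $\beta<\pi/4$, and requires $A>1/3$. Every member is joined in the same way to the antiphase state.}

\emph{In particular, a stable chimera exists for some $A$ and $D$ if and only if $\alpha>\pi/4$.}

The same picture gives the criticality of the whole balloon. Its top has $x=\sqrt{A^2-b^2}/b$, so it is supercritical for $A>A_c$ and subcritical for $A<A_c$, where
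\begin{equation}\label{Ac}
A_c(\beta)=\sin2\beta\,\sqrt{1+x_+^2}.
\end{equation}
Its underside has $\pi/2<2\xi<\pi-2\beta$. These rays meet $\Gamma$ above $y=1$, so $C<0$ and the underside is always subcritical.

\textbf{Beyond perturbation theory.}
The diagram of Ref.~\cite{KJA} contains only a pitchfork surface and a saddle-node surface. How far does that description extend?

Fix $A$ and $\beta<\pi/4$, and consider $\beta<\xi\le\pi/4$. Here $t+\tau\le1-t\tau$, so $t\tau<1/4$. Along the branch,
\[
\rho=\frac{bZ(1+\kappa^2/\tau^2)}{1-\kappa^2},\qquad \frac{d\rho}{d\xi}<2\tau\rho .
\]
At a zero of $C$, Eq.~\eqref{SN} then gives
\[
\frac{d}{d\xi}\frac C\rho<\Big(3\tau-\frac1t\Big)\sin2\xi-\Big(3+\frac\tau t\Big)\cos2\xi<0 .
\]
Since $C>0$ as $\tau\downarrow0$, the function $D(\tau)$ has at most one critical point in this range, a nondegenerate maximum. With \eqref{window}, it follows that $\xi\le\pi/4$, $C>0$, and $y>1$ define one interval $I$ of $\tau$. On $I$, $D(\tau)$ rises from $-\infty$ to a supremum $D_{\max}(\beta,A)$. Hence no parameter point has more than one stable pair from the in-phase family.

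Now suppose $A\le2-\sqrt3$, that is, $\kappa^2\ge1/3$. The antiphase family is absent. We show that every $\tau\in I$ with $D(\tau)\ge0$ gives a stable chimera. Moving outward along its ray to $D=0$ increases $\kappa$ and preserves $C>0$. Because the stable points on a ray form an interval starting at $\rho_0$, it suffices to prove stability at $D=0$.

There we may take $u_1=1$, and $n=4sh/(\tau+4sh)$. The eigenvalue transverse to the invariant surface $r_1=1$ is $-gn$. The other two have product $\gamma_0/(gn)>0$ and sum $2s-gn$. This sum is negative exactly when $b<\tau/Z$. Meanwhile, since $1-\kappa^2=nZ$ and $2sh=b(1-t\tau)$, the hypothesis $\kappa^2\ge1/3$ reads
\begin{equation}\label{third}
b\,(1-t\tau)(1+3\tau^2)\le\tau .
\end{equation}
If $t>\tau$, then $b>2\tau/Z$ and $(1-t\tau)(1+3\tau^2)>3Z/4$, contradicting \eqref{third}. So $t\le\tau$. Together with $t\tau<1/4$, this gives $(1-t\tau)(1+3\tau^2)>Z$, and \eqref{third} yields $b<\tau/Z$ as required.

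No stable chimera has $\xi=\pi/4$. So when $D_{\max}>0$, the interval $I$ must end at $y=1$ or at $C=0$, and \eqref{Ac} decides which comes first.

\emph{Result 4. Let $A\le2-\sqrt3$ and $\beta<\pi/4$. There is exactly one stable chimera pair when $0\le D<D_{\max}$, and none otherwise. If $A\ge A_c$, then $D_{\max}=D_+$. If $A<A_c$, any positive $D_{\max}$ lies on the saddle-node surface \eqref{SN}, and $D_{\max}>D_+$ whenever the balloon is present.}

In this range the chimeras are the only stable equilibria inside the balloon. The antiphase matrix has positive trace when $\kappa>1/3$, and incoherence is unstable when $D<s/2$. Outside the closed balloon, they coexist with the stable in-phase state wherever $D<D_{\max}$.

The constant $2-\sqrt3$ cannot be raised. The curve $b=\tau/Z$ at $D=0$ is the Hopf curve of Ref.~\cite{AMSW}, and on it $A\to2-\sqrt3$ as $\tau\to0$. Result 4 shows that no amount of dispersion lowers this threshold.

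\textbf{Conclusions.}
The stationary chimeras of the two-cluster model can be solved for exactly at any Lorentzian width. The connection found along one path in Ref.~\cite{KJA} extends to every stable chimera with $\cos\phi>0$. All other stable chimeras belong to a second family, which grows out of the antiphase state.

Our results concern equilibria of the reduced equations \eqref{ode}. We have not determined whether the Hopf bifurcation is supercritical for all $D>0$, nor classified the breathing and chaotic states \cite{Laing12,Guo,Floriach}. The coordinates \eqref{chart}, in which the Hopf points are explicit, may be a useful starting point for both problems.

\end{document}
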